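\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Sy}{\mathbb S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\bi}{{\bm i}}
\newcommand{\bj}{{\bm j}}
\newcommand{\bx}{{\bm x}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}

\title{The steady state of the open Quantum Symmetric Simple Exclusion Process: from the lattice to the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The open Quantum Symmetric Simple Exclusion Process (Q-SSEP) describes fermions with Brownian hopping amplitudes on a chain of $L$ sites between two reservoirs. Bernard and Jin computed the large size limit of its steady loop correlation functions, assuming that the limit exists and obeys a locality conjecture. We derive their formula from the lattice dynamics, with the predicted error term, for any number of points and any boundary rates. We also prove that the invariant measure is unique. We then go beyond single loops: a cumulant of $P$ coherences forming $r$ separated loops is asymptotic to $L^{2-P-r}$ times an explicit polynomial, which counts monotone factorizations of a permutation. It follows that traces obey a central limit theorem, and that the density large deviation function is almost surely that of the classical exclusion process.
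\end{abstract}

\tableofcontents

\section{Introduction}

The symmetric simple exclusion process (SSEP) between two reservoirs is one of the few non-equilibrium systems whose steady fluctuations are known exactly \cite{DLS}. Its quantum extension, the Q-SSEP \cite{BJ19}, replaces random jumps by Brownian hopping amplitudes. The average over the noise gives back the classical process, but each realization keeps off-diagonal correlations. Their statistics is a test case for a theory of coherent fluctuations in diffusive systems; see the review \cite{BB}.

Bernard and Jin \cite{BJ21} wrote continuum equations for the steady cumulants of these correlations along a loop. They conjectured that the invariant measure is unique and that the limiting cumulants are affine in each variable away from coincident points. Under the second hypothesis they showed that the equations have at most one solution, and computed it recursively. Biane \cite{Biane} proved that the solution exists and consists of free cumulants of indicator functions. He also pointed out that the convergence of the lattice cumulants to these polynomials remained unproved.

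Later work has built on this picture at the level of rigour of theoretical physics \cite{HB,BH23,BBBH}. Bernard and Hruza \cite{BH25} proposed the order of magnitude of cumulants with several loops, and noted that it was not proved for Q-SSEP. The review \cite{BB} records uniqueness as a belief, and the almost sure classicality of density fluctuations as a conjecture. A related typicality statement for transient charge transfer was recently derived within macroscopic fluctuation theory \cite{McC}.

Our aim is to prove the Bernard--Jin formula from the microscopic model, with no hypothesis, and to extend it to any number of loops. Section \ref{sec:summary} describes the model, the results and what remains open. The proofs occupy Sections \ref{sec:prelim} to \ref{sec:app}.

\section{Summary}\label{sec:summary}

\subsection{Context}

We label the sites $1,\dots,L$ and set the diffusion constant to one. The density matrix evolves by
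\begin{equation}\label{eq:flow}
d\rho_t=-i[dH_t,\rho_t]-\tfrac12[dH_t,[dH_t,\rho_t]]+\sum_{s\in\{1,L\}}(\alpha_s\mathcal L_s^++\beta_s\mathcal L_s^-)(\rho_t)\,dt .
\end{equation}
Here $dH_t=\sum_{j<L}(c_{j+1}^\dagger c_j\,dW^j_t+c_j^\dagger c_{j+1}\,d\overline W{}^j_t)$, the $c_j$ are fermionic operators, and the $W^j$ are independent complex Brownian motions with $dW^jd\overline W{}^j=dt$. The boundary terms are $\mathcal L_s^-(\rho)=c_s\rho c_s^\dagger-\frac12\{c_s^\dagger c_s,\rho\}$ and $\mathcal L_s^+$, which is obtained by exchanging $c_s$ and $c_s^\dagger$.

The rates are non-negative and independent of $L$. We only assume that $\gamma_s:=\alpha_s+\beta_s>0$ at both ends. Put
\[
a=1/\gamma_1,\qquad b=1/\gamma_L,\qquad N=L-1+a+b,\qquad \xi_j=j-1+a .
\]
The coherences are $G_{ji}=\Tr(\rho\,c_i^\dagger c_j)$. Let $n_a=\alpha_1/\gamma_1$ and $n_b=\alpha_L/\gamma_L$ be the reservoir densities. We shall see that the steady matrix $G$ equals $n_a+(n_b-n_a)G'$, where $G'$ is the steady matrix for densities $0$ and $1$. We therefore take $n_a=0$ and $n_b=1$, except in Theorem \ref{th:unique} and Corollary \ref{cor:classical}. In general, cumulants of order $P\ge2$ acquire the factor $(n_b-n_a)^P$.

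\subsection{Formulation of the problem}

For $\bi\in\Lambda:=\{1,\dots,L\}^P$ and a permutation $\sigma\in\Sy_P$, consider the steady cumulant
\[
\kappa_\sigma(\bi)=\E\big[G_{i_1i_{\sigma(1)}}\cdots G_{i_Pi_{\sigma(P)}}\big]^c .
\]
All other cumulants of the entries vanish by phase invariance. The cycles of $\sigma$ are called loops. We set $x_k=\xi_{i_k}/N$, so that $x_k=i_k/L+O(1/L)$.

For a single loop and macroscopically distinct points, the prediction of \cite{BJ21} is
\begin{equation}\label{eq:BJ}
\kappa_\sigma(\bi)=L^{1-P}\,[\sigma](\bx)+O(L^{-P}),
\end{equation}
where $[\sigma]$ is the polynomial constructed in Theorem 1 of that paper. Their conjecture (c1) is the uniqueness of the invariant measure. Their conjecture (c2) is that the limit $[\sigma]$ has degree at most one in each variable. The problem is to prove (c1), (c2) and \eqref{eq:BJ}, and to find the analogue of \eqref{eq:BJ} for several loops.

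\subsection{Summary of the results}

Consider a word of transpositions $w=(p_1q_1)\cdots(p_nq_n)$ with $p_t<q_t$. It is \emph{monotone} if $q_1\le\dots\le q_n$. It is \emph{transitive} if its letters generate a group acting transitively on $\{1,\dots,P\}$. With $E(w)=\{q_1,\dots,q_n\}$, put
\[
m_w(\bx)=\prod_{k\in E(w)}(x_k-1)\prod_{k\notin E(w)}x_k .
\]
For any $\sigma$ with $r$ cycles and $x_1\le\dots\le x_P$, define
\begin{equation}\label{eq:poly}
[\sigma](\bx)=(-1)^{P+r}\sum_w m_w(\bx),
\end{equation}
where $w$ runs over the transitive monotone words of length $P+r-2$ with product $\sigma$. Other orderings of the points are obtained by relabelling. For $r=1$ this is the Bernard--Jin polynomial, as we check in Section \ref{sec:poly}.

First, the flow \eqref{eq:flow} has a unique invariant measure, and this measure is carried by Gaussian states (Theorem \ref{th:unique}). This proves (c1).

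Second, if $\sigma$ is a single cycle and the sites are at mutual distances at least $d\ge1$, then
\begin{equation}\label{eq:single}
\kappa_\sigma(\bi)=N^{1-P}[\sigma](\bx)+O\big(N^{-P}\log(2L/d)\big).
\end{equation}
The constant depends only on $P,a,b$. For macroscopically distinct points the logarithm is bounded, so this proves \eqref{eq:BJ} and (c2). Theorem \ref{th:single} also covers coincident sites.

Third, for every $P$ there is $\delta>0$ with the following property. If $\sigma$ has $r$ cycles, the sites are distinct, and different loops are at distance at least $\varepsilon L$ for a fixed $\varepsilon>0$, then
\begin{equation}\label{eq:multi}
\kappa_\sigma(\bi)=N^{2-P-r}\big([\sigma](\bx)+O(N^{-\delta})\big).
\end{equation}
Theorem \ref{th:multi} gives a version that is uniform in the positions. For separated loops this proves the order proposed in \cite{BH25}, and it also identifies the coefficient.

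Finally, the joint cumulant of $r$ traces of words in $G$ and diagonal matrices is $O(L^{2-r})$, with an explicit limit (Corollary \ref{cor:traces}). The density large deviation function of a single realization is almost surely the classical one (Corollary \ref{cor:classical}).

\subsection{Remarks and open questions}

The proof compares the cumulants with an explicit function $g$ taking values in the group algebra of $\Sy_P$. The function $g$ is not claimed to solve the lattice equations exactly. Those equations form an elliptic system, which differs from the Laplace equation by terms of order one. These terms are supported near finitely many hyperplanes, and this is enough to show that the Green function obeys the free bounds.

Several ingredients are borrowed. The function $g$ is a finite size version of Biane's formula, written with the Weingarten function \cite{Collins} and its expansion in monotone words \cite{MN}. The Green function estimate rests on Jaffard's lemma \cite{Jaffard}. The induction on partitions in Lemma \ref{lem:apriori} follows the idea of Weinberg's cluster expansion \cite{Weinberg}. The identity in Lemma \ref{lem:spin} was suggested by the harmonic process of \cite{FGK}.

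Some questions remain open. We do not know whether the logarithm in \eqref{eq:single} can be removed for nearby points. The exponent $\delta$ that we obtain is small. For loops at microscopic distance from each other we only have the weighted estimate of Theorem \ref{th:multi}. We do not control the growth of the constants with $P$, so a large deviation principle for the coherences themselves is not proved here.

\section{Preliminaries}\label{sec:prelim}

Throughout, $L$ is large in terms of $P,a,b$. We write $X\lesssim Y$ for $X\le CY$, and $X\prec Y$ for $X\le C(\log N)^CY$, with $C$ depending only on $P,a,b$. We put $\langle t\rangle=1+|t|$, and use the sup norm on $\mathbb Z^P$.

\subsection{Permutations, cycles and loops}

We write $\#\sigma$ for the number of cycles of a permutation and $\#\pi$ for the number of blocks of a partition. The subgroup $\Sy_\pi$ consists of the permutations preserving each block of $\pi$. The partition $\pi\vee\sigma$ is the finest one that is coarser than both $\pi$ and the cycles of $\sigma$. The one-block partition is $\hat1$. For $\bi\in\Lambda$ we put $(\bi\circ\sigma)_k=i_{\sigma(k)}$ and $\Stab(\bi)=\{\tau:\bi\circ\tau=\bi\}$.

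We use two standard consequences of the Riemann--Hurwitz formula. A transitive word with product $\sigma$ has length $P+\#\sigma-2+2n$ for some integer $n\ge0$. If $\theta$ and $\sigma$ generate a group with $m$ orbits, then
\begin{equation}\label{eq:RH}
\#\theta+\#\sigma+\#(\theta\sigma)\le P+2m .
\end{equation}

An object indexed by a set $A$ of labels carries the subscript $A$, which we omit when $A=\{1,\dots,P\}$. An element of the group algebra is written $f=\sum_\sigma f_\sigma\,\sigma$.

\subsection{Polynomials}\label{sec:poly}

For $\bm y\in[0,N]^A$ define elements of $\mathbb C[\Sy_A]$ by
\[
\Phi_A(\bm y)=\sum_{\tau\in\Sy_A}\tau\prod_{c\text{ cycle of }\tau}\min_{k\in c}y_k,\qquad
F_A(\bm y)=\Phi_A(\bm y)\,\Phi_A(N,\dots,N)^{-1}.
\]
The last factor is central; it is the Weingarten function. Define the connected parts $g_A$ by
\[
F_A=\sum_{\pi\text{ partition of }A}\ \prod_{B\in\pi}g_B .
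\]
A \emph{chamber} is a region in which the order of the $y_k$ is fixed. We write $\partial_k=\partial/\partial y_k$.

\begin{lemma}\label{lem:g}
The functions $F$ and $g$ are continuous. In each chamber they are polynomials of degree at most one in each variable. Moreover:

(a) If $\#\sigma=r$, then $g_\sigma(\bm y)=N^{2-P-r}\big([\sigma](\bm y/N)+O(N^{-2})\big)$. This holds coefficientwise in the variables $\bm y/N$, so each derivative $\partial_k$ gains a factor $N^{-1}$.

(b) $F_A=0$ if $y_k=0$, and $F_A=F_{A\setminus k}$ if $y_k=N$. In both cases $g_A=0$ if $|A|\ge2$.

(c) On the union of two adjacent chambers that differ by the exchange of $y_k$ and $y_l$,
\begin{equation}\label{eq:exchange}
g=g^{\rm reg}-\tfrac12|y_k-y_l|\,(kl)\,\Psi_{kl},\qquad
\Psi_{kl}=\partial_k\partial_lg^{\rm reg}+\sum_{B\ni k,\ B'\ni l}\partial_kg_B\,\partial_lg_{B'} .
\end{equation}
Here $g^{\rm reg}$ is a polynomial of degree at most one in each variable, and $B'$ is the complement of $B$. The function $\Psi_{kl}$ does not depend on $y_k,y_l$, and $|\Psi_{kl}|\lesssim N^{-P}$.
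\end{lemma}

\begin{proof}
The first assertions are clear from the definition. Let $y_1\le\dots\le y_P$, $x_k=y_k/N$ and $J_k=\sum_{l<k}(lk)$. The $J_k$ commute. The expansion of $\prod_k(y_k+J_k)$ contains each permutation once, with the factor $y_k$ present exactly when $k$ is the smallest label of its cycle \cite{Jucys}. This product is therefore $\Phi$, and
\[
F=\prod_k\frac{y_k+J_k}{N+J_k}=\prod_k\Big(x_k+(x_k-1)\sum_{n\ge1}(-J_k/N)^n\Big).
\]
So $F$ is the sum of all monotone words $w$, a word of length $n$ having weight $(-N)^{-n}m_w(\bx)$.

A monotone word amounts to a partition, given by its orbits, and a transitive monotone word on each block. The weights multiply. Hence $g$ is the sum over transitive words. There are at most $P^{2n}$ words of length $n$, and (a) follows. For (b), use the product formula for $F$, and note that $1\notin E(w)$ and $P\in E(w)$ for a transitive word with $P\ge2$.

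For (c), let $\mathsf d$ denote the polynomial form in the chamber $y_l<y_k$ minus that in the chamber $y_k<y_l$. A permutation contributes to $\mathsf d\Phi$ only if $k$ and $l$ lie in one cycle, whose minimum is reached at $k$ or $l$. Multiplication by $(kl)$ maps these permutations bijectively onto those in which $k$ and $l$ realize the minima of two different cycles. The latter are the ones that contribute to $\partial_k\partial_l\Phi$. Thus
\[
\mathsf dF=(y_l-y_k)\,(kl)\,\partial_k\partial_lF .
\]
Now $\mathsf dF=\sum_{A\ni k,l}(\mathsf dg_A)F_{A^c}$ and $\partial_k\partial_lF=\sum_{A\ni k,l}\Psi_{kl,A}F_{A^c}$. Induction on $P$ gives $\mathsf dg=(y_l-y_k)(kl)\Psi_{kl}$. Take for $g^{\rm reg}$ the mean of the two forms. The bound on $\Psi_{kl}$ follows from (a).
\end{proof}

\noindent{\bf Remark.} Let $\sigma$ be a single cycle and write $(kl)\sigma=\sigma^-\sigma^+$, with $k$ in the cycle $\sigma^-$. At leading order, (c) reads
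\[
\mathsf d[\sigma]=(x_l-x_k)\,\partial_{x_k}[\sigma^-]\,\partial_{x_l}[\sigma^+].
\]
This is the system of exchange relations of \cite[Lemma 1]{BJ21}, and (b) gives the boundary conditions. By the uniqueness proved in \cite[Theorem 1]{BJ21}, \eqref{eq:poly} is the polynomial constructed there.

From now on $F$ and $g$ are regarded as functions on $\Lambda$, through $y_k=\xi_{i_k}$.

\section{The steady state on the lattice}

Let $\Delta$ be the generator of the walk on $\{1,\dots,L\}$ that crosses each bond at rate one and is killed at rate $\gamma_s$ at the end $s$. On $\Lambda$, $\Delta$ denotes the sum of its copies in the $P$ variables. We write $E_{ij}$ for the matrix units.

\subsection{Uniqueness}

\begin{theorem}\label{th:unique}
For every $L\ge2$, the flow \eqref{eq:flow} has exactly one invariant probability measure on density matrices. It is carried by number-conserving Gaussian states, and the law of every solution converges to it.
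\end{theorem}

\begin{proof}
Let $\mathsf P$ be the fermion parity. For $O=c^\dagger_{i_1}\cdots c^\dagger_{i_p}c_{j_1}\cdots c_{j_q}$ put $\widehat O=\mathsf P^{p+q}O$. These operators span all observables. Up to a sign, write $O=O_sO'$, where $O_s\in\{1,c_s,c_s^\dagger,c_s^\dagger c_s\}$ and $O'$ does not involve the site $s$. Checking the four cases shows that the adjoint of $\alpha_s\mathcal L_s^++\beta_s\mathcal L_s^-$ maps $\widehat O$ to
\[
-\tfrac12\gamma_s\deg(O_s)\,\widehat O+\alpha_s\,1_{\{O_s=c_s^\dagger c_s\}}\,\widehat{O'} .
\]
The Hamiltonian commutes with $\mathsf P$ and rotates the fermions linearly.

So the array $T^{p,q}_t$ of the numbers $\Tr(\rho_t\widehat O)$ solves a linear equation with propagator $\overline U{}^{\otimes p}\otimes U^{\otimes q}$ and with a drift linear in $T^{p-1,q-1}_t$. Here $U=U_{t,t'}$ solves
\[
dU=\Big(-i\,dh-\tfrac12dh^2-\tfrac12\sum_s\gamma_sE_{ss}\,dt\Big)U,\qquad
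dh=\sum_j\big(E_{j+1,j}\,dW^j+E_{j,j+1}\,d\overline W{}^j\big).
\]
The matrix $U_{t,t'}$ is a contraction and is independent of the past before $t'$. Also $\E\Tr UU^*=\sum_j(e^{(t-t')\Delta}1)_j$, which decays exponentially.

Take two solutions driven by the same noise. Their difference has $T^{0,0}=0$. Duhamel's formula and induction on $p+q$ show that all its arrays tend to zero exponentially in $L^1$. This gives uniqueness, and convergence once existence is known.

The matrix $G$ evolves by $G\mapsto UGU^*$ with the drift $\sum_s\alpha_sE_{ss}$. Its minors, which are the correlations given by Wick's theorem, therefore solve the same triangular system. So the compact set of Gaussian states is preserved, and it carries an invariant measure by the Feller property.
\end{proof}

The steady matrix is $G=\int_{-\infty}^0U_{0,t}\big(\sum_s\alpha_sE_{ss}\big)U_{0,t}^*\,dt$. The same integral with $\gamma_s$ in place of $\alpha_s$ equals $1$, which justifies the reduction to $n_a=0$, $n_b=1$. Phases can be absorbed into the $W^j$, so the law of $G$ is invariant under conjugation by diagonal unitary matrices.

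\subsection{Local moves}

A \emph{tensor} will mean an operator on $(\mathbb C^L)^{\otimes P}$ that commutes with the action of the diagonal unitary matrices. Tensors carry the Hilbert--Schmidt scalar product. Examples are the moment $M=\E[G^{\otimes P}]$ and the cumulant $K$, defined by $M_A=\sum_\pi\bigotimes_{B\in\pi}K_B$.

Let $e_j=\sum_kE_{j+1,j}^{(k)}$, and let $\mathsf n_s$ multiply the row $\bi$ of a tensor by $\#\{k:i_k=s\}$. Put
\[
\cH_jT=[e_j^*,[e_j,T]],\qquad \cH=\sum_{j<L}\cH_j+\gamma_1\mathsf n_1+\gamma_L\mathsf n_L .
\]
On tensors we also have $\cH_jT=[e_j,[e_j^*,T]]$. Thus $\cH_j$ is the Casimir operator of the group $SU(2)$ that mixes the sites $j,j+1$ and acts by conjugation. It\^o's formula and stationarity give
\begin{equation}\label{eq:moment}
\cH M_A=\gamma_L\sum_{k\in A}E_{LL}^{(k)}\otimes M_{A\setminus k}.
\end{equation}

For $f:\Lambda\to\mathbb C[\Sy_P]$, put $\iota f=\sum_{\bi,\sigma}f_\sigma(\bi)\,|\bi\rangle\langle\bi\circ\sigma|$. Every tensor has this form, and we call $f$ a \emph{lift} of $\iota f$. We have $(\iota^*K)_\sigma=\kappa_\sigma$ and
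\begin{equation}\label{eq:stab}
(\iota^*\iota f)_\sigma(\bi)=\sum_{\tau\in\Stab(\bi)}f_{\tau\sigma}(\bi).
\end{equation}

Let $\nabla_k$ be the forward difference in $i_k$. If $\{i_k,i_l\}=\{j,j+1\}$ for some $j$, let $D_{kl}f(\bi)=\nabla_k\nabla_lf$, with both differences taken across the bond $(j,j+1)$. Otherwise let $D_{kl}f(\bi)=0$.

\begin{lemma}\label{lem:moves}
For every $f$,
\begin{equation}\label{eq:moves}
\cH\iota f=-\iota\Big(\Delta f+\sum_{k<l}(kl)\,D_{kl}f\Big),
\end{equation}
and $\cH_j$ yields the terms on the bond $(j,j+1)$. For $P=1$ we have $K=\iota g$. If $P\ge2$ and $f_B$ are any lifts of the lower order cumulants $K_B$, then
\begin{equation}\label{eq:cum}
\cH K=\iota S(f),\qquad S(f)=\sum_{k<l}(kl)\sum_{B\ni k,\ B'\ni l}D_{kl}(f_Bf_{B'}),
\end{equation}
where $B'$ is the complement of $B$.
\end{lemma}

\begin{proof}
With $\bm\epsilon_k$ the $k$-th unit vector,
\begin{equation}\label{eq:grad}
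[e_j,\iota f]=-\sum_{k,\sigma}\ \sum_{\bi:\,i_k=j}\nabla_kf_\sigma(\bi)\,|\bi+\bm\epsilon_k\rangle\langle\bi\circ\sigma| .
\end{equation}
Take the commutator with $E_{j,j+1}^{(l)}$. The case $l=k$ gives the Laplacian. The case $l\ne k$ gives $-\nabla_k\nabla_lf$ on the rows with $(i_k,i_l)=(j+1,j)$, multiplied by $(kl)$. This proves \eqref{eq:moves}.

For $P=1$ the function $g=\xi_i/N$ solves \eqref{eq:moment}. In general, insert $M=\iota\sum_\pi\prod_Bf_B$ into \eqref{eq:moves}. The left side of \eqref{eq:moment} becomes $\sum_A(\cH K_A-\iota S_A)\otimes M_{A^c}$, with $S_A=0$ for singletons. The singletons account for the right side, and \eqref{eq:cum} follows by induction.
\end{proof}

\subsection{Propagation}

Let $P\ge2$. Extend functions by zero outside $\Lambda$, let $\nabla f$ be the gradient on all bonds that meet $\Lambda$, and put $\Delta_0=-\nabla^*\nabla$. The orthogonal projection $\mathsf q$ on $\ker\iota$ is pointwise left multiplication by $1-|\Stab(\bi)|^{-1}\sum_{\tau\in\Stab(\bi)}\tau$. Define
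\[
\cA=\iota^*\cH\iota+\Delta_0\,\mathsf q\,\Delta_0 .
\]
The \emph{minimal lift} of a tensor $T$ is the lift $f$ that minimizes $\|\nabla f\|_2$. It satisfies $\mathsf q\Delta_0f=0$, and hence $\cA f=\iota^*\cH T$.

Let $\Sigma$ be a neighbourhood of sufficiently large fixed width of the hyperplanes $i_k=i_l$ and of the boundary of $\Lambda$. A ball of radius $R\ge1$ contains $\lesssim R^{P-1}$ points of $\Sigma$. We say that $\tau$ is \emph{local at} $\bi$ if $|\bi\circ\tau-\bi|\lesssim1$.

\begin{lemma}\label{lem:coercive}
(a) We have $\cA=\nabla^*\mathsf C\nabla$, where $\mathsf C$ is a Hermitian matrix indexed by pairs (bond, permutation), with bounded entries and bounded range. The matrix $\mathsf C-1$ is supported in $\Sigma$. An entry $\mathsf C_{\sigma\sigma'}$ near $\bi$ vanishes unless $\sigma\sigma'^{-1}$ is local at $\bi$.

(b) For every $f$, $\|\nabla f\|_2^2\lesssim\langle f,\cA f\rangle$.
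\end{lemma}

\begin{proof}
(a) By \eqref{eq:grad}, $\sum_j\|[e_j,\iota f]\|^2$ is a quadratic form in $\nabla f$. Two matrix units in \eqref{eq:grad}, labelled $(\bi,k,\sigma)$ and $(\bi',k',\sigma')$, coincide only if $|\bi-\bi'|\le1$ and $\bi\circ\sigma\sigma'^{-1}=\bi'$. Away from $\Sigma$ this forces the labels to be equal. The terms $\gamma_s\mathsf n_s$ involve $f$ only at boundary points, where it equals $\pm\nabla f$ on an outgoing bond. The last term of $\cA$ contributes $\nabla\mathsf q\nabla^*$.

(b) We first show that each tensor $T$ has a lift with $\|\nabla f\|_2^2\lesssim\langle T,\cH T\rangle$. Cut $\{1,\dots,L\}$ into intervals with lengths in $[P,2P)$. This cuts $\Lambda$ into cells $\cC$, each containing a point with distinct coordinates. Write $1_\cC$ for the projection on the rows in $\cC$.

Suppose that $1_\cC[e_j,T]=0$ for all bonds $j$ internal to the intervals. Then $1_\cC T$ commutes with the unitary group of each interval. By Schur--Weyl duality it equals $1_\cC\iota c$ for a constant $c\in\mathbb C[\Sy_P]$. There are finitely many shapes of cells, so for general $T$ we can find constants $c_\cC$ with
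\begin{equation}\label{eq:poincare}
\|1_\cC(T-\iota c_\cC)\|^2\lesssim\sum_j\|1_\cC[e_j,T]\|^2 .
\end{equation}
The same estimate holds for the larger cells obtained by merging two neighbouring intervals. Two adjacent cells lie in one such larger cell, and the larger cells have bounded overlap. Comparing the constants at points with distinct coordinates gives
\[
\sum_{\cC,\cC'\text{ adjacent}}|c_\cC-c_{\cC'}|^2\lesssim\langle T,\cH T\rangle .
\]
A cell that touches the boundary contains a boundary point with distinct coordinates. The terms $\gamma_s\mathsf n_s$ and \eqref{eq:poincare} therefore bound $\sum|c_\cC|^2$ over these cells in the same way. On each cell, take $f$ to be $c_\cC$ plus the lift of $T-\iota c_\cC$ of least $\ell^2$ norm. This lift has the required bound.

Now write an arbitrary $f$ as $f'+f''$, where $f'$ is the minimal lift of $\iota f$ and $f''\in\ker\iota$. The function $f''$ vanishes at a point of each cell, so $\|f''\|_2\lesssim\|\nabla f''\|_2$. Also $\|\nabla f''\|_2^2=-\langle f'',\mathsf q\Delta_0f\rangle$. Hence $\|\nabla f''\|_2\lesssim\|\mathsf q\Delta_0f\|_2$, which completes the proof.
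\end{proof}

For a partition $\pi$, let $\cA_\pi$ be the compression of $\cA$ to the functions with values in $\mathbb C[\Sy_\pi]$. In particular $\cA_{\hat1}=\cA$.

\begin{proposition}\label{prop:green}
For every $\pi$,
\[
|\nabla\cA_\pi^{-1}(\bi,\bj)|\lesssim\langle\bi-\bj\rangle^{1-P},\qquad
|\nabla\cA_\pi^{-1}\nabla^*(\bi,\bj)|\lesssim\langle\bi-\bj\rangle^{-P}.
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:coercive} passes to compressions, so we drop $\pi$. Let $\mathcal G_0=(-\Delta_0)^{-1}$ and $\mathcal R=\nabla\mathcal G_0\nabla^*$. The two bounds hold for $\nabla\mathcal G_0$ and $\mathcal R$; see Section \ref{sec:free}.

Let $\mathsf B=\mathsf C-1$, and let $\chi$ be the projection on the bonds in $\Sigma$, so that $\mathsf B=\chi\mathsf B\chi$. The resolvent identity reads $\nabla\cA^{-1}=\nabla\mathcal G_0-\mathcal R\mathsf B\nabla\cA^{-1}$. It shows that $\mathsf W=1+\chi\mathcal R\mathsf B$ is invertible on the range of $\chi$, with
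\[
\mathsf W^{-1}=1-\chi\nabla\cA^{-1}\nabla^*\mathsf B,\qquad
\nabla\cA^{-1}=\nabla\mathcal G_0-\mathcal R\mathsf B\,\mathsf W^{-1}\chi\nabla\mathcal G_0 .
\]
By Lemma \ref{lem:coercive}(b), $\mathsf W^{-1}$ has bounded operator norm. The kernel of $\mathsf W$ decays with exponent $P$, while $\Sigma$ has dimension $P-1$. Lemma \ref{lem:jaffard} then gives $|\mathsf W^{-1}(\bi,\bj)|\lesssim\langle\bi-\bj\rangle^{-P}$.

To conclude, use the following bound for $n=P-1$ and $n=P$:
\[
\sum_{\bm z\in\Sigma}\langle\bi-\bm z\rangle^{-P}\langle\bm z-\bj\rangle^{-n}\lesssim\langle\bi-\bj\rangle^{-n}.
\]
It follows by splitting the sum according to whether $|\bm z-\bj|\ge|\bi-\bj|/2$.
\end{proof}

Since $f=\mathcal G_0\nabla^*\nabla f$, we also have, for each component of any $f$,
\begin{equation}\label{eq:recover}
|f_\sigma(\bi)|\lesssim\sum_\bj\langle\bi-\bj\rangle^{1-P}\,|\nabla f_\sigma(\bj)| .
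\end{equation}

\section{Single loops}

Put $d(\bi)=1+\min_{k\ne l}|i_k-i_l|$. We say that a function $\mu$ of $P$ variables has \emph{codimension $m$} if
\[
\sum_{\mathbb B_R}|\mu|\lesssim N^{-P}R^{P-m}\qquad\text{for every ball $\mathbb B_R$ of radius $R\ge1$.}
\]
Taking $R=1$ shows that such a function satisfies $|\mu|\lesssim N^{-P}$.

\subsection{A local correction}

Let $u(\bi)=-\frac12\Psi_{kl}(\bi)$ if $i_k=i_l$ is the only coincidence among the coordinates, and $u(\bi)=0$ otherwise. Both $u$ and $\nabla u$ have codimension $1$.

\begin{lemma}\label{lem:corrector}
For $P\ge2$ we have $\cH\iota(g+u)=\iota\big(S(g)-\mu_0\big)$, where $\mu_0$ has codimension $2$ and is supported in $\{d\le2\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:moves} we must study, modulo $\ker\iota$, the function
\[
\Delta(g+u)+\sum_{k<l}(kl)D_{kl}(g+u)+S(g).
\]
By Lemma \ref{lem:g} it is $O(N^{-P})$ everywhere. Call a pair $k,l$ \emph{close} if $|i_k-i_l|\le1$.

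If no pair is close, only $\Delta g$ remains. It vanishes because $g$ is affine in each variable. This includes the ends of the chain, by Lemma \ref{lem:g}(b) and the relations $\xi_1=1/\gamma_1$, $N-\xi_L=1/\gamma_L$.

Suppose that exactly one pair $k,l$ is close and that no coordinate equals $1$ or $L$. Then \eqref{eq:exchange} holds at all the points involved. Write $\Psi=\Psi_{kl}$, and let $\nu_0$ and $\nu_1$ be the indicators of $i_k=i_l$ and of $|i_k-i_l|=1$. We find
\begin{align*}
\Delta g&=-2\nu_0\,(kl)\Psi, & (kl)D_{kl}g+S(g)&=\nu_1\big(1+(kl)\big)\Psi,\\
\Delta u&=(2\nu_0-\nu_1)\Psi, & (kl)D_{kl}u&=-\nu_1\,(kl)\Psi .
\end{align*}
The sum is $2\nu_0(1-(kl))\Psi$, which lies in $\ker\iota$.

The remaining points have a close pair, together with a second close pair or a boundary coordinate. They lie within a bounded distance of finitely many affine subspaces of codimension two. Take for $\mu_0$ the restriction of our function to these points.
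\end{proof}

\subsection{Synthesis}

\begin{theorem}\label{th:single}
For $P\ge2$, every $\sigma\in\Sy_P$ and every $\bi\in\Lambda$,
\[
\kappa_\sigma(\bi)=N^{1-P}\sum_{\tau\in\Stab(\bi):\ \#(\tau\sigma)=1}[\tau\sigma](\bx)\;+\;O\Big(N^{-P}\log\frac{2L}{d(\bi)}\Big).
\]
In particular \eqref{eq:single} and \eqref{eq:BJ} hold.
\end{theorem}

\begin{proof}
We show by induction on $P$ that $K$ has a lift $f=g+\eta$ such that $\nabla\eta$ has codimension $1$. For $P=1$, take $\eta=0$.

Let $P\ge2$. Each term of $S(f)-S(g)$ is bounded by an expression
\[
1_{\{|i_k-i_l|=1\}}\,|\nabla\eta_B|\,\big(|\nabla g_{B'}|+|\nabla\eta_{B'}|\big),
\]
with $k\in B$ and $l\in B'$. The last factor is $O(N^{-|B'|})$. Sum over a ball of radius $R$, first in the variables of $B'$ and then in those of $B$. The result is $\lesssim N^{-P}R^{|B'|-1}R^{|B|-1}$.

Hence $\mu=S(f)-S(g)+\mu_0$ has codimension $2$ and is supported in $\{d\le2\}$. Let $v$ be the minimal lift of $K-\iota(g+u)$. By \eqref{eq:cum} and Lemma \ref{lem:corrector}, $v=\cA^{-1}\iota^*\iota\mu$. Proposition \ref{prop:green} and a sum over dyadic radii $R\gtrsim d(\bi)$ give
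\begin{equation}\label{eq:gradv}
|\nabla v(\bi)|\lesssim\sum_RR^{1-P}N^{-P}R^{P-2}\lesssim N^{-P}/d(\bi).
\end{equation}
Next sum $|\nabla v|$ over a ball $\mathbb B_R$. The part of $\mu$ inside the doubled ball contributes $\lesssim R\cdot N^{-P}R^{P-2}$. The rest contributes $\lesssim R^P\cdot N^{-P}R^{-1}$. So $\nabla v$ has codimension $1$, and $\eta=u+v$ completes the induction.

Now apply \eqref{eq:recover} to $v$. By \eqref{eq:gradv}, the dyadic radii below $d(\bi)/8$ contribute $O(N^{-P})$ in total. Each larger radius contributes $O(N^{-P})$, since $\nabla v$ has codimension $1$. Thus $|\eta(\bi)|\lesssim N^{-P}\log(2L/d(\bi))$. The theorem follows from \eqref{eq:stab} and Lemma \ref{lem:g}(a).
\end{proof}

\subsection{Examples}

Formula \eqref{eq:poly} gives $[(12)]=x_1(1-x_2)$ and $[(123)]=x_1(1-2x_2)(1-x_3)$. For loops reduced to single points it gives
\[
[(1)(2)]=-x_1(1-x_2),\qquad [(1)(2)(3)]=4x_1(1-2x_2)(1-x_3).
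\]
When $P=2$ and $a=b=1$, the computation in Lemma \ref{lem:corrector} is valid up to the ends of the chain. Then $K=\iota(g+u)$ exactly, and for $i<j$ we recover the formula of \cite{BJ19},
\[
\E|G_{ij}|^2=\frac{i\,(L+1-j)}{L(L+1)(L+2)} .
\]
In the variables $i/L$ and $j/L$ used in \cite{BJ21}, the remainder in \eqref{eq:BJ} is then of exact order $L^{-2}$ at generic points.

\section{General loop configurations}

For $r\ge2$ the main term of \eqref{eq:multi} is no larger than the error in Theorem \ref{th:single}. We first prove bounds of the right order, and then identify the limit through a weak form of \eqref{eq:moment}. In this section $f_A$ is the minimal lift of $K_A$ for $|A|\ge2$, and $f_A=g_A$ for $|A|=1$.

\subsection{Weights}

For a forest $\cT$ on the labels, put $w_\cT(\bi)=\prod_{\{k,l\}\in\cT}\langle i_k-i_l\rangle^{-1}$. Call $\cT$ \emph{admissible} for $\pi$ if it has $\#\pi-1$ edges and joins the blocks of $\pi$ into one. Let $w_\pi$ be the maximum of $w_\cT$ over admissible forests, and define $w_\sigma$ from the cycles of $\sigma$.

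The weight $w_\pi$ increases when $\pi$ is coarsened, and $N^{1-\#\pi}\lesssim w_\pi\le1$. If $\tau$ is local at $\bi$, we can complete an admissible forest for $\pi\vee\tau$ by edges of bounded length. Therefore
\begin{equation}\label{eq:local}
w_{\pi\vee\tau}(\bi)\lesssim w_\pi(\bi)\quad\text{and}\quad w_{\tau\sigma}(\bi)\lesssim w_\sigma(\bi)\qquad\text{if $\tau$ is local at $\bi$.}
\end{equation}

Summing over the leaves of $\cT$ one at a time, we see that the sum of $w_\cT$ over the ball of radius $R$ around $\bi$ is $\prec R^P\prod_{\{k,l\}\in\cT}(R+|i_k-i_l|)^{-1}$. A dyadic decomposition then gives
\begin{equation}\label{eq:conv}
\sum_\bj\frac{w_\cT(\bj)}{\langle\bi-\bj\rangle^{P}}\prec w_\cT(\bi),\qquad
\sum_\bj\frac{w_\cT(\bj)}{\langle\bi-\bj\rangle^{P-1}}\prec\min\Big(Nw_\cT(\bi),\ \min_{e\in\cT}w_{\cT\setminus e}(\bi)\Big).
\end{equation}
Let $d_\sigma(\bi)$ be the least value of $\langle i_k-i_l\rangle$ for $k,l$ in different cycles of $\sigma$. Put $d_\sigma=N$ if $\sigma$ is a single cycle.

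\begin{lemma}\label{lem:apriori}
For $h=f$ and $h=g$, we have $|\nabla h_\sigma|\prec N^{-P}w_\sigma$ on the bonds inside $\Lambda$, and
\[
|h_\sigma|\prec N^{-P}d_\sigma\,w_\sigma\lesssim N^{1-P}w_\sigma .
\]
\end{lemma}

\begin{proof}
For $g$ this follows from Lemma \ref{lem:g}(a), since $d_\sigma w_\sigma\gtrsim N^{2-\#\sigma}$. For $f$ we use induction on $P$ and the equation $\cA f=\iota^*\iota S(f)$.

\emph{The source.} A term of $(\iota^*\iota S(f))_\sigma(\bi)$ comes from $\tau\in\Stab(\bi)$ with $\tau\sigma=(kl)\sigma_B\sigma_{B'}$ and $|i_k-i_l|=1$. It is $\prec N^{-P}w_{\sigma_B}w_{\sigma_{B'}}\le N^{-P}w_{\tau\sigma}$.

Let $\pi'$ be obtained from the cycles of $\sigma$ by joining labels with equal coordinates. It is coarser than the cycles of $\tau\sigma$, so $k$ and $l$ lie in one block of $\pi'$. Choose a minimal set $\cT_0$ of edges of length zero that joins the cycles of $\sigma$ into the blocks of $\pi'$. Choose an optimal admissible forest $\cT_1$ for $\pi'$. Then $\cT=\cT_0\cup\cT_1$ is admissible for $\sigma$, and $w_\cT=w_{\pi'}\ge w_{\tau\sigma}$.

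Since $i_k\ne i_l$, adding $e=\{k,l\}$ to $\cT_0$ creates no cycle. So $\cT\cup e$ is a forest with one more edge than $\cT$, and our term is $\prec N^{-P}w_{\cT\cup e}$. By \eqref{eq:conv},
\begin{equation}\label{eq:source}
\sum_\bj\langle\bi-\bj\rangle^{1-P}\,|(\iota^*\iota S(f))_\sigma(\bj)|\prec N^{-P}w_\sigma(\bi).
\end{equation}

\emph{The gradient.} We prove that $|\nabla f_\sigma|\prec N^{-P}w_\pi$ for all $\sigma\in\Sy_\pi$, by induction on $\#\pi$. Restrict the equation to the components in $\Sy_\pi$. Its left side is $\cA_\pi$ applied to those components, plus terms $\nabla^*\mathsf C_{\sigma\sigma'}\nabla f_{\sigma'}$ with $\sigma\in\Sy_\pi$ and $\sigma'\notin\Sy_\pi$.

The partition $\pi\vee\sigma'=\pi\vee(\sigma\sigma'^{-1})$ has fewer blocks than $\pi$. The induction hypothesis, Lemma \ref{lem:coercive}(a) and \eqref{eq:local} give $|\mathsf C_{\sigma\sigma'}\nabla f_{\sigma'}|\prec N^{-P}w_\pi$. The claim now follows from Proposition \ref{prop:green}, \eqref{eq:conv} and \eqref{eq:source}. Taking for $\pi$ the cycles of $\sigma$ gives the gradient bound.

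\emph{The function.} Apply \eqref{eq:recover} and \eqref{eq:conv}. For a single cycle this gives $|f_\sigma|\prec N^{1-P}$. Otherwise let $e_0$ be a pair realizing $d_\sigma(\bi)$. Every admissible $\cT$ contains an edge $e$ such that $(\cT\setminus e)\cup e_0$ is admissible. Hence $w_{\cT\setminus e}\le d_\sigma w_\sigma$ at $\bi$, which proves the bound.
\end{proof}

\subsection{Diagrams}

Fix $\sigma$ with $r$ cycles and a real test function $\phi(\bi)=\prod_k\phi_k(i_k)$. For a tensor $T$ on a union $A$ of cycles of $\sigma$, put
\[
\cI(T)=\sum_{\bi_A}\ \prod_{k\in A}\phi_k(i_k)\,(\iota^*T)_{\sigma|_A}(\bi_A).
\]
Let $h$ be $f$ or $g$, and put $H_A=\sum_\pi\prod_{B\in\pi}h_B$. Thus $\iota H=M$ if $h=f$, and $H=F$ if $h=g$. By \eqref{eq:stab},
\begin{equation}\label{eq:diagrams}
\cI(\iota H)=\sum_{(\theta,\pi)}\ \sum_{\bi\circ\theta=\bi}\phi(\bi)\prod_{B\in\pi}(h_B)_{\theta\sigma|_B}(\bi_B).
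\end{equation}
The sum runs over \emph{diagrams}, that is, pairs $(\theta,\pi)$ with $\theta\sigma\in\Sy_\pi$. Each term factorizes over the blocks of $\pi\vee\sigma$. The diagram is \emph{connected} if $\pi\vee\sigma=\hat1$.

\begin{lemma}\label{lem:count}
Let $(\theta,\pi)$ be connected. Sum $\prod_{B\in\pi}N^{1-|B|}w_{\theta\sigma|_B}(\bi_B)$ over the $\bi$ with $|\bi\circ\theta-\bi|\le1$ and one prescribed coordinate. The result is $\prec N^{1-r}$. It is $\prec N^{-r}$ if $\pi=\hat1$, $\theta\ne{\rm id}$ and $\#(\theta\sigma)\ge r$. Moreover,
\begin{equation}\label{eq:degree}
\#\theta+2\#\pi-P-\#(\theta\sigma)\le2-r .
\end{equation}
\end{lemma}

\begin{proof}
Let $c=\#(\theta\sigma)$ and $p=\#\pi$. Let $m$ be the number of orbits of the group generated by $\theta$ and $\sigma$. Choose an admissible forest in each block of $\pi$. These forests have $c-p$ edges in all, and by connectedness they join the $m$ orbits. So $m\le c-p+1$, which with \eqref{eq:RH} gives \eqref{eq:degree}.

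Keep $m-1$ edges that form a tree on the orbits, and bound the other weights by $1$. The kept edges form a forest on the cycles of $\theta$. Up to a bounded number of choices, there is one position for each cycle of $\theta$, and one of these positions is prescribed. Each kept edge replaces a factor $N$ by $\log N$. The sum is therefore $\prec N^{p-P+\#\theta-m}$. By \eqref{eq:RH} the exponent is at most $p+m-c-r\le1-r$.

Now let $p=1$, $c\ge r$ and $\theta\ne{\rm id}$. If $m<c$, the exponent is at most $-r$. Otherwise $m=c=r$, because $m\le r$. The exponent is then $1-P+\#\theta-r\le-r$.
\end{proof}

For a family of tensors $X=(X_A)$, define $\cI^c$ recursively by
\[
\cI(X_A)=\sum_{\emptyset\ne B\subset A}\cI^c(X_B)\,\cI(\iota H_{A\setminus B}),
\]
where $A$ and $B$ are unions of cycles of $\sigma$. The quantity $\cI^c(X)$ is linear in $X$ and in each $\phi_k$. It vanishes if all the $\cI(X_B)$ vanish. We apply it to the defect in \eqref{eq:moment},
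\[
X_A(h)=\cH\iota H_A-\gamma_L\sum_{k\in A}E_{LL}^{(k)}\otimes\iota H_{A\setminus k}.
\]
Thus $X(f)=0$.

We may expand $\cI(X(h))$ by letting $\cH$ act on $H$ or, by self-adjointness, on the test function. In both cases \eqref{eq:moves} and \eqref{eq:stab} give a sum of diagrams with one marked operation. A marked $D_{kl}$ comes with $\theta=(kl)\tau$ or $\theta=\tau(kl)$, where $\tau\in\Stab(\bi)$ and $|i_k-i_l|=1$. Then $|\bi\circ\theta-\bi|\le1$, and $k,l$ lie in one cycle of $\theta$. So the mark is confined to one block of $\pi\vee\sigma$, and $\cI^c(X(h))$ is the sum of the connected diagrams. The same holds for the families $Y_j$ introduced next.

\subsection{Generating functions}

Let $t_jF$ be the derivative of $F(\xi_{i_1},\dots,\xi_{i_P})$ with respect to the parameter $\xi_j$, with $N$ and the other parameters fixed. It vanishes unless some $i_k$ equals $j$. The defect of $g$ telescopes as $X(g)=\sum_{j=0}^LY_j$, where
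\begin{gather*}
Y_j=\cH_j\iota F-\iota(t_{j+1}-t_j)F\qquad(0<j<L),\\
Y_0=\gamma_1\mathsf n_1\iota F-\iota\,t_1F,\qquad
Y_L=\gamma_L\mathsf n_L\iota F+\iota\,t_LF-\gamma_L\sum_kE^{(k)}_{LL}\otimes\iota F_{\{k\}^c}.
\end{gather*}

\begin{lemma}\label{lem:spin}
For $0<j<L$, the tensor $Y_j$ has no component of spin $0$ or $1$ under the group $SU(2)$ of the sites $j,j+1$.
\end{lemma}

\begin{proof}
Permutations of the tensor factors commute with the group, so we may replace $F$ by $\Phi$. The resulting tensors are symmetric. They are thus determined by their pairings with $Q^{\otimes P}$, for small Hermitian matrices $Q$.

Let $\mathsf D_n$ be the determinant of the restriction of $1-Q$ to the sites $\ge n$, with $\mathsf D_{L+1}=1$. With $\xi_0=0$ we have $\min_k\xi_{i_k}=\sum_n(\xi_n-\xi_{n-1})1_{\{\text{all }i_k\ge n\}}$. The exponential formula therefore gives
\[
\mathcal Z(Q):=\sum_{P\ge0}\frac1{P!}\Tr\big(\iota\Phi\;Q^{\otimes P}\big)=\prod_{n=1}^L\mathsf D_n^{-(\xi_n-\xi_{n-1})},\qquad
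(t_{j+1}-t_j)\mathcal Z=\mathcal Z\log\frac{\mathsf D_j\mathsf D_{j+2}}{\mathsf D_{j+1}^2}.
\]
All the $\mathsf D_n$ except $\mathsf D_{j+1}$ are invariant under the group.

In the restriction of $1-Q$ to the sites $\ge j$, take the Schur complement of the block of sites $\ge j+2$. It is a positive $2\times2$ matrix, on which the group acts by conjugation. Let $\lambda_1\le\lambda_2$ be its eigenvalues and $z$ its second diagonal entry. Then $\mathsf D_j=\lambda_1\lambda_2\mathsf D_{j+2}$ and $\mathsf D_{j+1}=z\,\mathsf D_{j+2}$.

Since $\xi_{j+1}-\xi_j=1$, the generating function of $Y_j$ on the orbit of $Q$ is a constant times
\[
\cH_j(z^{-1})-z^{-1}\log(\lambda_1\lambda_2/z^2).
\]
This vanishes if $\lambda_1=\lambda_2$. Otherwise $z$ is a height function on the sphere $SU(2)/U(1)$, uniformly distributed on $[\lambda_1,\lambda_2]$. The spin decomposition of a function of $z$ is its expansion in Legendre polynomials. So it suffices to check orthogonality to $1$ and to $z$.

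The operator $\cH_j$ is self-adjoint, with $\cH_j1=0$ and $\cH_jz=2z-\lambda_1-\lambda_2$. The two conditions are thus
\[
\int_{\lambda_1}^{\lambda_2}\log\frac{\lambda_1\lambda_2}{z^2}\,\frac{dz}z=0,\qquad
\int_{\lambda_1}^{\lambda_2}\log\frac{\lambda_1\lambda_2}{z^2}\,dz=\int_{\lambda_1}^{\lambda_2}\frac{2z-\lambda_1-\lambda_2}{z}\,dz .
\]
The first follows from the substitution $z\mapsto\lambda_1\lambda_2/z$. In the second, both sides equal $2(\lambda_2-\lambda_1)-(\lambda_1+\lambda_2)\log(\lambda_2/\lambda_1)$.
\end{proof}

Call $\phi$ \emph{normalized} if $\|\Delta\phi_k\|_\infty\le N^{-2}$ for every $k$. The inverse of $-\Delta$ has kernel $\xi_i(N-\xi_j)/N$ for $i\le j$. For normalized $\phi$ it follows that each $\phi_k$ is $O(1)$, and that its differences across bonds and its values at $1$ and $L$ are $O(1/N)$.

\begin{lemma}\label{lem:defect}
If $\phi$ is normalized, then $|\cI^c(X(g))|\prec N^{-r-1}$.
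\end{lemma}

\begin{proof}
Let $0<j<L$. Write $\phi_k=\phi_k^0+\phi_k^1$, where $\phi^1_k=(\phi_k(j+1)-\phi_k(j))1_{\{j+1\}}$, and expand by multilinearity. The diagonal matrix $\phi_k^0$ is invariant under the group of Lemma \ref{lem:spin}, and $\phi_k^1$ has spin at most $1$. So the terms of $\cI^c(Y_j)$ with at most one factor $\phi^1_k$ vanish.

In the other terms the test function is $O(N^{-2})$. Expand them in connected diagrams, with $\cH_j$ and $t_j,t_{j+1}$ acting on $F$. Each diagram has a coordinate prescribed to be $j$ or $j+1$. Each also contains a difference or a derivative of some $g_B$, which gains a factor $1/N$ by Lemma \ref{lem:g}(a). Lemma \ref{lem:count} gives $|\cI^c(Y_j)|\prec N^{-2}N^{-1}N^{1-r}$. The sum over $j$ is $\prec N^{-r-1}$.

By Lemma \ref{lem:g}(b) and affineness, $Y_0$ vanishes on the rows with at most one coordinate equal to $1$. Likewise $Y_L$ vanishes on the rows with at most one coordinate equal to $L$. Repeat the expansion with $\phi_k^1=\phi_k1_{\{1\}}$, or with $\phi^1_k=\phi_k1_{\{L\}}$. Again only the terms with at least two factors $\phi_k^1$ survive, and one coordinate is prescribed. These terms are $\prec N^{-2}N^{1-r}$.
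\end{proof}

\subsection{Synthesis}

\begin{theorem}\label{th:multi}
For every $P$ there is $\delta>0$ such that $|f_\sigma-g_\sigma|\lesssim N^{1-P-\delta}w_\sigma$ for all $\sigma\in\Sy_P$. Consequently, for all $\bi\in\Lambda$,
\[
\kappa_\sigma(\bi)=\sum_{\tau\in\Stab(\bi)}N^{2-P-\#(\tau\sigma)}\,[\tau\sigma](\bx)+O\big(N^{1-P-\delta}\,w_\sigma(\bi)\big).
\]
In particular \eqref{eq:multi} holds.
\end{theorem}

\begin{proof}
We use induction on $P$ and, for fixed $P$, on $r=\#\sigma$. The case $P=1$ is exact. Let $P\ge2$, and let $\delta\le1$ be an exponent valid in all earlier cases. Put $\eta=f_\sigma-g_\sigma$.

\emph{A weak estimate.} Let $\phi$ be normalized. Expand $\cI^c(X(h))$ with $\cH$ acting on the test function. The diagram $({\rm id},\hat1)$ contributes $-\sum_\bi\Delta\phi\;h_\sigma$. Every other bulk diagram has a coefficient $\Delta\phi$ or $D_{kl}\phi$, which is $O(N^{-2})$. A diagram from the boundary source has a coefficient $O(N^{-1})$, a coordinate prescribed to be $L$, and $\pi\neq\hat1$.

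By Lemmas \ref{lem:apriori} and \ref{lem:count}, all these diagrams are $\prec N^{-r}$. Those with $\pi=\hat1$, $\theta\ne{\rm id}$ and $\#(\theta\sigma)\ge r$ are $\prec N^{-r-1}$. The remaining ones involve only earlier cases of the induction. Replacing $f$ by $g$ in them, one factor at a time, changes them by $\prec N^{-r-\delta}$. Since $X(f)=0$, Lemma \ref{lem:defect} yields
\begin{equation}\label{eq:weak}
\Big|\sum_\bi\Delta\phi(\bi)\,\eta(\bi)\Big|\prec N^{-r-\delta}.
\end{equation}

\emph{The pointwise estimate.} Fix $\bi$, and put $\epsilon=\delta/(6P)$ and $\ell=N^{1-\epsilon}$. If $d_\sigma(\bi)\le N^{1-\epsilon/2}$, Lemma \ref{lem:apriori} already gives $|\eta(\bi)|\prec N^{1-P-\epsilon/2}w_\sigma(\bi)$.

Otherwise, choose bumps $\psi_k\ge0$ of total mass one, supported within distance $\ell$ of $i_k$, vanishing at $1$ and $L$, and with $\|\Delta\psi_k\|_\infty\lesssim\ell^{-3}$. Their product satisfies $\psi=-\int_0^\infty\Delta e^{t\Delta}\psi\,dt$, and $e^{t\Delta}\psi$ is again a product. The killed walk has mean lifetime $O(N^2)$ from any site, so
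\[
\|\Delta e^{t\Delta}\psi_k\|_\infty\lesssim\ell^{-3}e^{-ct/N^2}.
\]
Applying \eqref{eq:weak} for each $t$ and integrating, we get
\[
\Big|\sum_\bj\psi(\bj)\,\eta(\bj)\Big|\prec N^2\,(N^2\ell^{-3})^P\,N^{-r-\delta}=N^{2-P-r-\delta/2}\lesssim N^{1-P-\delta/2}w_\sigma(\bi).
\]
Within distance $\ell$ of $\bi$, the weight $w_\sigma$ is comparable to $w_\sigma(\bi)$. By Lemma \ref{lem:apriori}, the oscillation of $\eta$ there is $\prec\ell N^{-P}w_\sigma(\bi)$. So the required bound holds at every point, with exponent $\epsilon/3$. This completes the induction.

The formula for $\kappa_\sigma$ follows from \eqref{eq:stab}, \eqref{eq:local} and Lemma \ref{lem:g}(a). For loops at distance at least $\varepsilon L$ we have $w_\sigma\le(\varepsilon L)^{1-r}$, which gives \eqref{eq:multi}.
\end{proof}

\subsection{Traces and density fluctuations}

Let $\phi_1,\dots,\phi_P$ be bounded piecewise continuous functions on $[0,1]$. We identify each with the diagonal matrix with entries $\phi_k(j/L)$. For a cycle $c=(k_1\cdots k_n)$, put $O_c=\Tr(\phi_{k_1}G\cdots\phi_{k_n}G)$.

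\begin{corollary}\label{cor:traces}
If $\sigma$ has cycles $c_1,\dots,c_r$, then
\[
\lim_{L\to\infty}L^{r-2}\,\E[O_{c_1}\cdots O_{c_r}]^c=\sum_{(\theta,\pi)}\ \int_{\bx\circ\theta=\bx}\ \prod_k\phi_k(x_k)\prod_{B\in\pi}[\theta\sigma|_B](\bx_B).
\]
The sum runs over the connected diagrams with equality in \eqref{eq:degree}. There is one integration variable in $[0,1]$ for each cycle of $\theta$. In particular, the centred traces $O_c-\E O_c$ converge jointly to Gaussian variables.
\end{corollary}

\begin{proof}
The cumulant is the sum of the connected diagrams in \eqref{eq:diagrams}, with $h=f$. By Theorem \ref{th:multi} and Lemma \ref{lem:count}, replacing $f$ by $g$ changes it by $\prec N^{2-r-\delta}$. By Lemma \ref{lem:g}(a), each diagram then becomes a Riemann sum times $N^{\#\theta+2\#\pi-P-\#(\theta\sigma)}$. Now use \eqref{eq:degree}. Cumulants of order $r\ge3$ tend to zero, which gives the last assertion.
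\end{proof}

The variance of $O_c/L$ is $O(L^{-2})$. By the Borel--Cantelli lemma, $O_c/L$ converges almost surely, however the different sizes are coupled. In particular the spectral distribution of any macroscopic diagonal block of $G$ converges almost surely. These are the spectra studied in \cite{BH23}.

The next statement is the conjecture recorded in \cite{BB}. The corresponding formal series were matched in \cite{BBBH}. We use two known facts about stable polynomials, that is, polynomials with no zero when all variables lie in the open upper half-plane. First, the SSEP with creation and annihilation of particles preserves the stability of the generating polynomial of the occupation numbers \cite{BBL,Wagner}. Second, the homogenization of a stable polynomial with non-negative coefficients is stable \cite[Theorem 4.5]{BBL}.

\begin{corollary}\label{cor:classical}
Let $\varphi$ be continuous on $[0,1]$, and let $n_a,n_b$ be arbitrary. In the steady state, almost surely,
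\[
\lim_{L\to\infty}\frac1L\log\Tr\Big(\rho\;e^{\sum_j\varphi(j/L)\,c_j^\dagger c_j}\Big)=\lim_{L\to\infty}\frac1L\log\mathbf E_{\rm ssep}\Big[e^{\sum_j\varphi(j/L)\,n_j}\Big].
\]
\end{corollary}

\begin{proof}
At finite $L$ both sides are $1$-Lipschitz in $\varphi$ for the sup norm. So we may assume that $\varphi$ is a step function, with values $\log z_1,\dots,\log z_n$. Let $Z=e^\varphi$ as a diagonal matrix. Since $\rho$ is Gaussian, the trace on the left is $\mathcal D=\det(1+G(Z-1))$. The noise average of Q-SSEP is the SSEP \cite{BJ19}, so the expectation on the right is $\E\mathcal D$.

Since $0\le G\le1$, the spectrum of $G(Z-1)$ lies in a fixed compact subset of $(-1,\infty)$. Approximate the logarithm by polynomials and use Corollary \ref{cor:traces}. This shows that $L^{-1}\log\mathcal D$ converges almost surely to $\lim L^{-1}\E\log\mathcal D$.

Now let the $z_k$ vary in the open right half-plane. There $\mathcal D\ne0$, because $1-G+G^{1/2}ZG^{1/2}$ has positive definite real part. The steady generating polynomial of the SSEP is stable, by the first fact above and Hurwitz's theorem. The second fact, after multiplying all the variables by $i$, shows that $\E\mathcal D\ne0$ as well.

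The functions $L^{-1}\E\log\mathcal D$ and $L^{-1}\log\E\mathcal D$ are therefore holomorphic. They vanish at $z=(1,\dots,1)$, and their real parts are at most $\log\max(1,|z_1|,\dots,|z_n|)$. Hence they form normal families. Each Taylor coefficient of their difference at $(1,\dots,1)$ is $L^{-1}$ times a finite combination of joint cumulants of at least two traces. It tends to zero by Corollary \ref{cor:traces}. By Vitali's theorem the difference tends to zero everywhere.
\end{proof}

\section{Appendix}\label{sec:app}

\subsection{The free Green function}\label{sec:free}

Let $p_t(i,j)$ be the Dirichlet heat kernel on $\{1,\dots,L\}$. For $m,m'\in\{0,1\}$,
\[
|\nabla_i^m\nabla_j^{m'}p_t(i,j)|\lesssim(1+t)^{-(1+m+m')/2}\exp\big(-c|i-j|/\sqrt{1+t}\,\big).
\]
For $t\le L^2$ this follows by the method of images from the standard estimate on $\mathbb Z$. For $t\ge L^2$ it follows from the expansion in sines. The heat kernel of $\Delta_0$ is a product of $P$ such kernels. Integrating over $t$ gives, for $P\ge2$,
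\[
|\nabla\mathcal G_0(\bi,\bj)|\lesssim\langle\bi-\bj\rangle^{1-P},\qquad|\mathcal R(\bi,\bj)|\lesssim\langle\bi-\bj\rangle^{-P}.
\]

\subsection{Inverses of matrices with polynomial decay}

We need a uniform version of Jaffard's lemma \cite{Jaffard}. The proof is the usual one, based on an argument of Brandenburg \cite{Brandenburg}.

\begin{lemma}\label{lem:jaffard}
Consider matrices indexed by a finite family of points of $\mathbb Z^P$, $P\ge2$, with repetitions allowed. Assume that each ball of radius $R\ge1$ contains $\lesssim R^{P-1}$ members of the family. Let $\|\cdot\|$ be the operator norm, and put $\|\mathsf W\|_*=\max\langle\bi-\bj\rangle^P|\mathsf W(\bi,\bj)|$. If $\|\mathsf W\|_*\lesssim1$ and $\|\mathsf W^{-1}\|\lesssim1$, then $\|\mathsf W^{-1}\|_*\lesssim1$.
\end{lemma}

\begin{proof}
Let $\|\mathsf Y\|_1$ be the largest $\ell^1$ norm of a row or a column of $\mathsf Y$. For every $R\ge1$,
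\[
\|\mathsf Y\mathsf Y'\|_*\lesssim\|\mathsf Y\|_*\|\mathsf Y'\|_1+\|\mathsf Y\|_1\|\mathsf Y'\|_*,\qquad
\|\mathsf Y\|_1\lesssim R^{P-1}\|\mathsf Y\|+R^{-1}\|\mathsf Y\|_* .
\]
Also $\|\mathsf Y\|\le\|\mathsf Y\|_1\lesssim\|\mathsf Y\|_*$. In particular $\|\mathsf Y\mathsf Y'\|_*\le C_1\|\mathsf Y\|_*\|\mathsf Y'\|_*$ for a constant $C_1$.

Take $\mathsf Y=1-\mathsf W^*\mathsf W/\|\mathsf W\|^2$. Then $\|\mathsf Y\|_*\lesssim1$, and $\|\mathsf Y\|\le q$ for a constant $q\in[\frac12,1)$. Put $z_n=1+q^{-n}\|\mathsf Y^n\|_*$. The choice $R=z_n^{1/P}$ gives $z_{2n}\lesssim z_n^{2-1/P}$, and hence $\log z_{2^m}\lesssim(2-1/P)^m$.

So $C_1\|\mathsf Y^{n_0}\|_*\le\frac12$ for some $n_0\lesssim1$. It follows that $\sum_n\|\mathsf Y^n\|_*\lesssim1$. We conclude from $\mathsf W^{-1}=\|\mathsf W\|^{-2}\sum_{n\ge0}\mathsf Y^n\mathsf W^*$.
\end{proof}

\end{document}
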